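\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bd}[1]{\boldsymbol{#1}}
\newcommand{\Q}{\bd{Q}}
\newcommand{\T}{\bd{T}}
\newcommand{\D}{\bd{D}}
\newcommand{\G}{\bd{G}}
\newcommand{\JJ}{\bd{J}}
\newcommand{\bL}{\bd{L}}
\newcommand{\bv}{\bd{v}}
\newcommand{\bw}{\bd{w}}
\newcommand{\br}{\bd{r}}
\newcommand{\bxi}{\bd{\xi}}
\newcommand{\bphi}{\bd{\phi}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}

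\begin{document}

\title[A short proof of asymptotic stability for Good Boussinesq]{A short proof of the asymptotic stability of stable Good Boussinesq solitary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Good Boussinesq (GB) equation on the line, with power $1<p<5$, has solitary waves of speed $c\in(-1,1)$, which are orbitally stable when $c^2>\frac{p-1}{4}$. Maul\'en and Mu\~noz proved their asymptotic stability in $H^1\times L^2$ for $p\ge2$ and $|c|$ above a threshold, using three coupled virial estimates. Bae, Cuccagna, Del Santo and Maeda reached the whole stable range, using Jost functions and Kato smoothing. We give a short proof for the whole range. One virial estimate is applied to the perturbation. Since its constants do not depend on the scale of the weight, it can be closed by a weak resolvent bound with a loss. This bound follows by compactness from the absence of finite energy eigenfunctions, which we read off a sum of squares.
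\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $p>1$, $f(s)=|s|^{p-1}s$ and $F(s)=|s|^{p+1}/(p+1)$. This paper concerns real solutions of the generalized Good Boussinesq equation
\[
\partial_t^2\phi+\partial_x^4\phi-\partial_x^2\phi+\partial_x^2(f(\phi))=0,\qquad (t,x)\in\R\times\R,
\]
which we study as a system for $\bphi=(\phi_1,\phi_2)$, with $\phi_1=\phi$:
\begin{equation}\label{GB}
\begin{cases}
\partial_t\phi_1=\partial_x\phi_2,\\
\partial_t\phi_2=\partial_x\big(-\partial_x^2\phi_1+\phi_1-f(\phi_1)\big).
\end{cases}
\end{equation}
Its energy and momentum,
\[
E[\bphi]=\frac12\int\big(\phi_2^2+\phi_1^2+(\partial_x\phi_1)^2-2F(\phi_1)\big),\qquad P[\bphi]=\int\phi_1\phi_2,
\]
are defined on $X:=H^1(\R)\times L^2(\R)$. We use the local Cauchy theory in the following form: each datum in $X$ generates a unique maximal solution, continuous with values in $X$; this solution conserves $E$ and $P$, and it is global if its norm stays bounded. See Linares \cite{Linares} and Liu \cite{Liu}, and \cite[Theorem 1.1]{BCDM} for this formulation with any $p>1$.

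For $|c|<1$, system \eqref{GB} has the solitary waves $\Q_c(x-ct-x_0)$, where
\begin{equation}\label{Qc}
\Q_c=(Q_c,-cQ_c),\qquad Q_c(x)=\left(\frac{(p+1)\gamma^2}{2\cosh^2\big(\frac{p-1}{2}\gamma x\big)}\right)^{\frac1{p-1}},\qquad \gamma=\sqrt{1-c^2}.
\end{equation}
Their orbital stability for $1<p<5$ and $c^2>\frac{p-1}4$ is due to Bona and Sachs \cite{BS}, within the framework of \cite{GSS}. The other speeds are unstable \cite{Liu,LOWX}.

Virial methods were applied to GB by Mu\~noz, Poblete and Pozo \cite{MPP} for small solutions, and by Maul\'en \cite{Mau} near the standing wave. Maul\'en and Mu\~noz \cite[Theorem 1.1]{MaMu} then proved the asymptotic stability of moving waves for $2\le p<5$ and $c_+(p)<|c|<1$, with a threshold $c_+(p)\ge\sqrt{(p-1)/4}$. Recently, Bae, Cuccagna, Del Santo and Maeda \cite{BCDM} covered all $1<p<5$ and all stable speeds. Our purpose is to give a simpler proof in this full range.

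\begin{thm}\label{MT}
Let $1<p<5$ and $\frac{p-1}{4}<c_0^2<1$. There are $C_0,\delta_0>0$ with the following property. If $0<\delta<\delta_0$, $x_0\in\R$ and
\begin{equation}\label{data}
\|\bphi_0-\Q_{c_0}(\cdot-x_0)\|_{H^1\times L^2}<\delta,
\end{equation}
then the solution of \eqref{GB} with $\bphi(0)=\bphi_0$ is global, and there are a speed $c_+\in(-1,1)$, $|c_+-c_0|\le C_0\delta$, and a $C^1$ shift $\rho$ such that, as $t\to+\infty$,
\begin{equation}\label{weak}
\bphi(t,\cdot+\rho(t))\rightharpoonup\Q_{c_+}\quad\text{weakly in }H^1\times L^2,\qquad \dot\rho(t)\to c_+.
\end{equation}
In particular, for every bounded interval $I$, every $\varepsilon>0$ and every $0\le s<2$,
\begin{gather}
\lim_{t\to+\infty}\|\phi_1(t,\cdot+\rho(t))-Q_{c_+}\|_{(L^2\cap L^\infty)(I)}=0,\label{AS}\\
\lim_{t\to+\infty}\big\|(1-\varepsilon\partial_x^2)^{-1}\big(\phi_2(t,\cdot+\rho(t))+c_+Q_{c_+}\big)\big\|_{H^s(I)}=0.\label{AS2}
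\end{gather}
\end{thm}

This contains the main theorem of \cite{MaMu}, with $c_+(p)=\sqrt{(p-1)/4}$ for every $p$. In view of \cite{BCDM}, the contribution lies in the proof and not in the statement. Apart from the local Cauchy theory, we rely only on textbook tools, chiefly the theorems of Sturm, Rellich and Plancherel.

\subsection{Main difficulties}
We describe the three steps of the argument and where each comes from. Below, $\bv$ is the modulated perturbation, $\|\bv\|_A$ is its energy norm localized at a large scale $A$, and $\|\bv\|_Y$ is a lower order norm localized at a fixed scale.

\medskip\noindent
{\it The localized defect.} The virial functional $\I$ of \cite{MPP,Mau,MaMu}, taken at a large scale as in Kowalczyk, Martel and Mu\~noz \cite{KMM}, satisfies
\begin{equation}\label{intro1}
\frac{d\I}{dt}\le-\mu\|\bv\|_A^2+C_1\|\bv\|_Y^2 .
\end{equation}
The whole problem is to control the last term. In \cite{MaMu} this takes two further virial estimates for a regularized transformed system, and four coercivity estimates. In \cite{BCDM}, following a scheme of Cuccagna and Maeda (see \cite{CM}), it is done by Kato smoothing \cite{Kato}. That route requires the Jost functions of a $4\times4$ system, the nonvanishing of an outgoing determinant, and resolvent bounds at low and high energies. For the BBM equation, Jost functions were avoided in \cite{CDM} by a Fredholm argument. That paper uses one-sided exponential weights, which do not apply directly to GB because radiation travels in both directions; see \cite[Section 1]{BCDM}.

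\medskip\noindent
{\it A resolvent estimate with a loss.} We keep from \cite{CM,BCDM} the idea of closing \eqref{intro1} by a linear estimate, but we use much less than Kato smoothing. Since $\mu$ and $C_1$ are independent of $A$, we can afford to lose a small multiple of $\|\bv\|_A^2$. It is enough to show that, for each $\eta>0$ and for $A$ large,
\begin{equation}\label{intro2}
\|\bv\|_Y^2\le\eta\|\bv\|_A^2+A\|(i\lambda-\Pi\M)\bv\|_Y^2\qquad\text{for all }\lambda\in\R,
\end{equation}
where $\Pi\M$ is the linearized operator with the modulation directions projected out. The large factor $A$ is harmless, since $\delta$ is chosen last. Now $\|\cdot\|_A$ increases to the energy norm as $A\to\infty$. Hence a sequence of counterexamples to \eqref{intro2} produces an eigenfunction \emph{of finite energy}. Resonances and outgoing solutions never appear, and all frequencies $\lambda$ are treated at once. Compactness--uniqueness arguments of this kind are familiar in control theory \cite{BLR}. As far as we know, estimate \eqref{intro2} and its use to close a virial inequality are new.

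\medskip\noindent
{\it Transformed system and a sum of squares.} It remains to exclude eigenfunctions. We apply the Hessian of the action and use the weight $-Q_c'/Q_c$. This device and the scalar identity behind it come from the work of Martel \cite{Martel} and Martel and Merle \cite{MM} on generalized KdV. The transformation was used for two-way systems in \cite{BGS,Mau,MaMu}. The absence of nonzero imaginary eigenvalues for GB is already in \cite[Proposition 3.2]{BCDM}, whose proof starts from the same transformation. We include a direct proof of the version needed here. The transformation acts on one smooth eigenfunction and never on the nonlinear solution, so it needs neither a cutoff nor a regularization.

\subsection{Organization of this work}
Section \ref{S2} sets up the decomposition of the solution. Estimates \eqref{intro1} and \eqref{intro2} are proved in Sections \ref{S3} and \ref{S4}, and combined in Section \ref{S5}. Two integrations by parts are carried out in Appendix \ref{App}.

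\section{Linearization, modulation and orbital stability}\label{S2}

The material of this section is classical \cite{Wei,GSS,BS}, and the notation is close to that of \cite{MaMu}. Fix $p$ and $c_0$ as in Theorem \ref{MT}, and put $\nu=\min(1,p-1)$, so that $f'$ is $\nu$-H\"older on bounded sets. The constants in $\lesssim$ and $O(\cdot)$ may depend on $p$ and $c_0$, but never on $t$, $\delta$ or the scale $A$. We write $\ip{\cdot}{\cdot}$ for the $L^2$ product, extended by duality, and Hermitian for complex functions. Dots are time derivatives.

\subsection{The linearized operator}
The profiles \eqref{Qc} satisfy
\begin{equation}\label{ode}
Q_c''=\gamma^2Q_c-Q_c^p,\qquad (Q_c')^2=\gamma^2Q_c^2-\tfrac{2}{p+1}Q_c^{p+1}.
\end{equation}
Set
\[
\JJ=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \T_c=\Q_c',\qquad \D_c=\partial_c\Q_c,\qquad \G_c=\JJ\Q_c .
\]
\emph{We omit the subscript when $c=c_0$}; in particular $Q=Q_{c_0}$. The Hessian of $E+c_0P$ at $\Q$ is
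\[
\bL=\begin{pmatrix}\LL+c_0^2&c_0\\c_0&1\end{pmatrix},\qquad \LL=-\partial_y^2+V,\qquad V=1-c_0^2-f'(Q),
\]
so that
\begin{equation}\label{form}
\ip{\bL\bv}{\bw}=\ip{\LL v_1}{w_1}+\ip{v_2+c_0v_1}{w_2+c_0w_1}.
\end{equation}
The linearized flow is generated by $\M:=\partial_y\JJ\bL$. Differentiating the relation $E'[\Q_c]+c\JJ\Q_c=0$ in $y$ and in $c$ gives
\begin{equation}\label{kernel}
\bL\T=0,\qquad \bL\D=-\G.
\end{equation}
By scaling, $P[\Q_c]=-k_p\,c\,\gamma^{\frac{5-p}{p-1}}$ with $k_p>0$. Therefore
\begin{equation}\label{slope}
d_0:=\ip{\D}{\G}=\frac{d}{dc}P[\Q_c]\Big|_{c=c_0}=k_p\,(1-c_0^2)^{\frac{7-3p}{2(p-1)}}\Big(\frac{4c_0^2}{p-1}-1\Big)>0.
\end{equation}
The lower bound on the speed enters only through \eqref{slope}. Since $\T$ is odd while $\D$ and $\G$ are even, the formula
\[
\Pi\bv:=\bv-\frac{\ip{\bv}{\T}}{\ip{\T}{\T}}\T-\frac{\ip{\bv}{\G}}{d_0}\D
\]
defines a projection with kernel $K:=\operatorname{span}\{\T,\D\}$. It makes sense for tempered distributions, and it maps $X$ onto
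\[
X_0:=\{\bv\in X:\ \ip{\bv}{\T}=\ip{\bv}{\G}=0\}.
\]
By \eqref{kernel}, the form $q(\bv):=\ip{\bL\bv}{\bv}$ satisfies
\begin{equation}\label{split}
q(\bv+\alpha\T+\beta\D)=q(\bv)-d_0|\beta|^2\qquad\text{for }\bv\in X_0.
\end{equation}

\begin{lem}\label{coer}
For every real or complex $\bv\in X_0$, we have $\|\bv\|_X^2\lesssim q(\bv)$.
\end{lem}

\begin{proof}
The essential spectrum of $\LL$ is $[1-c_0^2,\infty)$, and $Q'\in\ker\LL$ has exactly one zero. By Sturm's theorem, $0$ is the second eigenvalue of $\LL$. So by \eqref{form}, $q$ is coercive on the subspace $Z\subset X$ of codimension two where $v_1$ is orthogonal to the first two eigenfunctions. Since $q\le0$ on $K$, we have $X=Z\oplus K$. Given $\bv\in X_0$, choose $\bd z\in Z$ with $\bd z-\bv\in K$. Then $\bv=\Pi\bd z$, and \eqref{split} gives $\|\bv\|_X^2\lesssim\|\bd z\|_X^2\lesssim q(\bd z)\le q(\bv)$.
\end{proof}

\subsection{Modulation and orbital stability}

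\begin{lem}\label{orb}
Assume \eqref{data} with $\delta$ small. Then $\bphi$ is defined for all $t\in\R$, and there are $C^1$ functions $c(t)$, $\rho(t)$ such that
\begin{equation}\label{decomp}
\bphi(t,\cdot+\rho(t))=\Q_{c(t)}+\bv(t),\qquad \bv(t)\in X_0,\qquad \|\bv(t)\|_X+|c(t)-c_0|\lesssim\delta .
\end{equation}
\end{lem}

\begin{proof}
The pairings of $\bphi(\cdot+\rho)-\Q_c$ with $\G$ and $\T$ are smooth functions of $(\bphi,c,\rho)\in(H^{-2})^2\times(-1,1)\times\R$. At $(\Q,c_0,0)$ their Jacobian matrix in $(c,\rho)$ is $\operatorname{diag}(-d_0,\ip{\T}{\T})$. By \eqref{GB}, the solution is $C^1$ in time with values in $(H^{-2})^2$. The implicit function theorem and translation invariance thus give $C^1$ parameters with $\bv(t)\in X_0$, for as long as $R(t):=\|\bv(t)\|_X+|c(t)-c_0|$ stays below a fixed small constant. They also give $R(0)\lesssim\delta$.

We have $\bphi(t,\cdot+\rho)=\Q+\bv+(c-c_0)\D+O(R^2)$ in $X$. The functional $S=E+c_0P$ is $C^2$ on $X$, and $S'[\Q]=0$. The conservation laws and \eqref{split} yield
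\begin{align*}
O(\delta)&=P[\bphi]-P[\Q]=d_0(c-c_0)+O(R^2),\\
O(\delta^2)&=S[\bphi]-S[\Q]=\tfrac12q(\bv)-\tfrac12d_0(c-c_0)^2+o(R^2).
\end{align*}
By Lemma \ref{coer}, $R^2\lesssim\delta^2+o(R^2)$. A continuity argument gives $R\lesssim\delta$ on the whole interval of existence, which is therefore $\R$.
\end{proof}

\subsection{The equation of the perturbation}
Let $y=x-\rho(t)$, and define
\[
g=f(Q_c+v_1)-f(Q_c),\qquad \bd m=(\dot\rho-c)\T_c-\dot c\,\D_c .
\]
Inserting \eqref{decomp} in \eqref{GB}, we find, in $H^{-1}\times H^{-2}$,
\begin{equation}\label{eqv}
\begin{cases}
\partial_tv_1=\partial_y(v_2+\dot\rho v_1)+m_1,\\
\partial_tv_2=\partial_y(-\partial_y^2v_1+v_1+\dot\rho v_2-g)+m_2.
\end{cases}
\end{equation}
With the coefficients frozen at $c_0$, the same system reads
\begin{equation}\label{frozen}
\partial_t\bv=\M\bv+\bd m+\partial_y\bd h,\qquad \bd h=(\dot\rho-c_0)\bv-\big(0,\;g-f'(Q)v_1\big).
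\end{equation}

Let $\kappa=\frac\nu4\sqrt{1-c_0^2}$ and $\omega(y)=\sech(\kappa y)$. By \eqref{Qc}, for each fixed $j,k\ge0$ and uniformly for $c$ near $c_0$,
\begin{equation}\label{decay}
Q_c^{\nu}+|\partial_y^j\partial_c^kQ_c|\lesssim\omega^3 .
\end{equation}
For $A\ge1/\kappa$ let $\zeta_A(y)=\sech(y/A)$, so that $\omega\le\zeta_A$. We use two Hilbert norms,
\[
\|\bv\|_A^2:=\int\zeta_A^2\big(|\partial_yv_1|^2+|v_1|^2+|v_2|^2\big),\qquad
\|\bv\|_Y^2:=\|\omega v_1\|_{L^2}^2+\|\omega v_2\|_{H^{-1}}^2,
\]
and we call $Y$ the space of distributions for which the second is finite. Writing $\omega\partial_yv_2=\partial_y(\omega v_2)-\omega'v_2$ and $\ip{\bv}{\bxi}=\ip{\omega\bv}{\bxi/\omega}$, we see that
\begin{gather}
\|\bv\|_Y+\|\partial_y\bv\|_Y\lesssim\|\bv\|_A\le\|\bv\|_X,\label{norms}\\
|\ip{\bv}{\bxi}|\lesssim\|\bv\|_Y\qquad\text{whenever }|\bxi|+|\bxi'|\lesssim\omega^2.\label{pair}
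\end{gather}
In particular $\Pi$ is bounded on $Y$, and
\begin{equation}\label{pairM}
|\ip{\M\bv}{\bxi}|=|\ip{\bv}{\bL\JJ\bxi'}|\lesssim\|\bv\|_Y\qquad\text{for }\bxi\in\{\T,\G\}.
\end{equation}
Multiplication by $\omega$ is compact from $H^1$ to $L^2$ by Rellich's theorem, and from $L^2$ to $H^{-1}$ by duality. Hence \emph{the embedding $X\subset Y$ is compact}.

\begin{lem}\label{modul}
For $\delta$ small, all $t\in\R$ and all $A\ge1/\kappa$,
\begin{gather}
|\dot\rho-c|+|\dot c|\lesssim\|\bv\|_Y\lesssim\delta,\label{param}\\
\partial_t\bv=\Pi\M\bv+\br,\qquad\text{with}\quad\|\br\|_Y\lesssim\delta^\nu\|\bv\|_A.\label{proj}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{decomp} and the H\"older continuity of $f'$,
\begin{equation}\label{holder}
|g-f'(Q)v_1|\le|v_1|\int_0^1|f'(Q_c+sv_1)-f'(Q)|\,ds\lesssim\delta^\nu|v_1|.
\end{equation}
Thus $\|\bd h\|_Y\lesssim(|\dot\rho-c|+\delta^\nu)\|\bv\|_Y$. Pair \eqref{frozen} with $\T$ and with $\G$. The left side vanishes because $\bv(t)\in X_0$. By parity, $\ip{\bd m}{\T}=(\dot\rho-c)\ip{\T_c}{\T}$ and $\ip{\bd m}{\G}=-\dot c\ip{\D_c}{\G}$, and both coefficients stay away from zero. So \eqref{pair} and \eqref{pairM} give
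\[
|\dot\rho-c|+|\dot c|\lesssim(1+|\dot\rho-c|)\|\bv\|_Y .
\]
Since $\|\bv\|_Y\lesssim\delta$, this proves \eqref{param}.

Applying $\Pi$ to \eqref{frozen} gives the equation in \eqref{proj}, with $\br=\Pi\bd m+\Pi\partial_y\bd h$. As $\Pi\T=\Pi\D=0$, we have $\|\Pi\bd m\|_Y\lesssim|c-c_0|(|\dot\rho-c|+|\dot c|)\lesssim\delta\|\bv\|_A$. Finally, $\|\partial_y\bd h\|_Y\lesssim\|\bd h\|_A\lesssim\delta^\nu\|\bv\|_A$ by \eqref{norms}, \eqref{param} and \eqref{holder}.
\end{proof}

\section{Virial estimate}\label{S3}

\subsection{The virial functional}
Let $\bv$ be given by Lemma \ref{orb}, and set
\[
\I(t)=\int\varphi_Av_1v_2,\qquad \varphi_A(y)=A\tanh(y/A).
\]
Note that $\varphi_A'=\zeta_A^2$, $|\varphi_A'''|\le4A^{-2}\zeta_A^2$ and $|\varphi_A|\le\min(A,|y|)$. In particular $|\I|\lesssim A\delta^2$.

\begin{prop}\label{virial}
There are $\mu,C_1,\delta_1>0$ and $A_1\ge1/\kappa$, depending only on $p$ and $c_0$, such that for all $A\ge A_1$, $\delta<\delta_1$ and $t\in\R$,
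\begin{equation}\label{dI}
\frac{d\I}{dt}\le-\mu\|\bv\|_A^2+C_1\|\bv\|_Y^2 .
\end{equation}
\end{prop}

The proof rests on an identity that we state for a general weight. Put
\[
N=g-f'(Q_c)v_1,\qquad \Gamma=F(Q_c+v_1)-F(Q_c)-f(Q_c)v_1 .
\]

\begin{lem}\label{id1}
Let $\varphi(y)$ be smooth and bounded together with its derivatives. Then
\begin{equation}\label{eq:id1}
\begin{aligned}
\frac{d}{dt}\int\varphi v_1v_2={}&-\frac12\int\varphi'\big(3(\partial_yv_1)^2+v_1^2+2\dot\rho v_1v_2+v_2^2\big)\\
&+\frac12\int\varphi'''v_1^2+\int\varphi'(v_1g-\Gamma)+\mathcal R(\varphi),
\end{aligned}
\end{equation}
where $\mathcal R(\varphi):=\ip{\bv}{\varphi\JJ\bd m}-\int\varphi\,Q_c'N$.
\end{lem}

This is checked in Appendix \ref{App}.

\subsection{Proof of Proposition \ref{virial}}

\subsection*{Step 1} We claim that
\begin{equation}\label{Rbound}
|\mathcal R(\varphi)|\lesssim\|\bv\|_Y^2\qquad\text{whenever }|\varphi|+|\varphi'|\le1+|y|.
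\end{equation}
For the term $\ip{\bv}{\varphi\JJ\bd m}$, this follows from \eqref{decay}, \eqref{pair} and \eqref{param}. If $p\ge2$, then $|N|\lesssim v_1^2$. If $p<2$, then $|f(1+s)-1-ps|\lesssim s^2$ for all real $s$, so $|N|\lesssim Q_c^{p-2}v_1^2$ by homogeneity. Since $|Q_c'|\le Q_c$ by \eqref{ode}, in both cases
\[
|\varphi\,Q_c'N|\lesssim(1+|y|)Q_c^\nu v_1^2\lesssim\omega^2v_1^2 .
\]
This proves \eqref{Rbound}, which applies to $\varphi_A$ uniformly in $A$.

\subsection*{Step 2} Take $\varphi=\varphi_A$ in \eqref{eq:id1}, and let $\mu=(1-|c_0|)/8$. For small $\delta$, \eqref{decomp} and \eqref{param} give $1-|\dot\rho|\ge4\mu$. Hence the first term on the right of \eqref{eq:id1} is at most $-2\mu\|\bv\|_A^2$. Moreover,
\[
|v_1g|+|\Gamma|\lesssim\big(Q_c^{p-1}+|v_1|^{p-1}\big)v_1^2\lesssim(\omega^2+\delta^\nu)v_1^2 .
\]
Altogether, with $C$ independent of $A$ and $\delta$,
\[
\frac{d\I}{dt}\le\big(-2\mu+2A^{-2}+C\delta^\nu\big)\|\bv\|_A^2+C\|\bv\|_Y^2 .
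\]
This is \eqref{dI} once $A$ is large and $\delta$ is small. \qed

\section{Transformed system and resolvent estimate}\label{S4}

In this section functions are complex valued and do not depend on time.

\begin{prop}\label{resolvent}
Let $\eta>0$. For every sufficiently large $A$ the following holds. If $\lambda\in\R$, $\bv\in X_0$ and $\br\in Y$ satisfy $i\lambda\bv=\Pi\M\bv+\br$, then
\begin{equation}\label{res}
\|\bv\|_Y^2\le\eta\|\bv\|_A^2+A\|\br\|_Y^2 .
\end{equation}
\end{prop}

We first treat the case $\br=0$, with the weight of \cite{Martel,MM}:
\[
\psi:=-\frac{Q'}{Q},\qquad \psi'=\frac{p-1}{p+1}Q^{p-1}>0 .
\]
The formula for $\psi'$ follows from \eqref{ode}. The function $\psi$ is a rescaled hyperbolic tangent, so it is bounded together with its derivatives.

\begin{lem}\label{id2}
For every $\bw\in H^3\times H^3$,
\begin{equation}\label{eq:id2}
-2\re\ip{\bL\bw'}{\psi\bw}=\int\psi'\Big(3|w_1'+\psi w_1|^2+|w_2+c_0w_1|^2\Big).
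\end{equation}
\end{lem}

This is also checked in Appendix \ref{App}.

\subsection{Absence of eigenfunctions}

\begin{lem}\label{noeig}
If $\lambda\in\R$ and $\bv\in X_0$ satisfy $i\lambda\bv=\Pi\M\bv$, then $\bv=0$.
\end{lem}

\begin{proof}
Set $\bw=\JJ\bL\bv$, that is, $w_1=v_2+c_0v_1$ and $w_2=\LL v_1+c_0w_1$. Then $\M\bv=\bw'$, and the hypothesis says that
\begin{equation}\label{eqw}
\bw'=i\lambda\bv+\alpha\T+\beta\D\qquad\text{for some }\alpha,\beta\in\C.
\end{equation}
Suppose that $\bv\in H^{k+1}\times H^k$ for an integer $k\ge0$. Then $\bw\in(H^{-1})^2$ and $\bw'\in(H^k)^2$, so $\bw\in(H^{k+1})^2$. Hence $v_2$ and $\LL v_1$ lie in $H^{k+1}$, and $\bv\in H^{k+2}\times H^{k+1}$. By induction, $\bv$ and $\bw$ belong to every $(H^k)^2$.

Applying $\bL$ to \eqref{eqw} and using \eqref{kernel}, we obtain the transformed system
\[
\bL\bw'=i\lambda\JJ\bw-\beta\G .
\]
Pair it with $\psi\bw$. The number $\ip{\JJ\bw}{\psi\bw}$ is real. Also, since $\psi\Q=-\T$,
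\[
\ip{\G}{\psi\bw}=\ip{\psi\Q}{\JJ\bw}=-\ip{\T}{\bL\bv}=0 .
\]
So the left side of \eqref{eq:id2} vanishes. As $\psi'>0$, we get $(w_1/Q)'=0$ and $w_2=-c_0w_1$. In other words $\bw=\tau\Q$ for some $\tau\in\C$, that is, $\bL\bv=\tau\G$. Then $q(\bv)=\tau\ip{\G}{\bv}=0$, and Lemma \ref{coer} gives $\bv=0$.
\end{proof}

\subsection{Proof of Proposition \ref{resolvent}}
Suppose that the statement fails for some $\eta>0$. After normalization, there are $A_n\to\infty$, $\lambda_n\in\R$, $\bv_n\in X_0$ and $\br_n\in Y$ with
\begin{equation}\label{contra}
i\lambda_n\bv_n=\Pi\M\bv_n+\br_n,\qquad 1=\|\bv_n\|_Y^2>\eta\|\bv_n\|_{A_n}^2+A_n\|\br_n\|_Y^2 .
\end{equation}
Thus $\br_n\to0$ in $Y$. Since $|\zeta_{A_n}'|\le\zeta_{A_n}$, the sequence $\zeta_{A_n}\bv_n$ is bounded in $X$. Along a subsequence it converges to some $\bv\in X$, weakly in $X$ and therefore strongly in $Y$. Moreover,
\[
\|\bv_n-\zeta_{A_n}\bv_n\|_Y\le\big\|\omega\,(\cosh(y/A_n)-1)\big\|_{L^\infty}\,\|\zeta_{A_n}\bv_n\|_{L^2}\longrightarrow0 .
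\]
Hence $\bv_n\to\bv$ in $Y$. It follows that $\|\bv\|_Y=1$, that $\bv\in X_0$ by \eqref{pair}, and that $\Pi\M\bv_n\to\Pi\M\bv$ in distributions by \eqref{pairM}.

By \eqref{contra}, $i\lambda_n\bv_n\to\Pi\M\bv$ in distributions. Testing against a function $\bxi\in(C_c^\infty)^2$ with $\ip{\bv}{\bxi}\ne0$, we see that $\lambda_n$ has a finite limit $\lambda\in\R$. Therefore $i\lambda\bv=\Pi\M\bv$ with $0\ne\bv\in X_0$, which contradicts Lemma \ref{noeig}. \qed

\section{Proof of the Main Theorem}\label{S5}

We return to the decomposition \eqref{decomp}. The constants are chosen in the following order. Take $\mu$ and $C_1$ from Proposition \ref{virial}, and set $\eta=\mu/(4C_1)$. Fix $A\ge A_1$ for which Proposition \ref{resolvent} holds with this $\eta$. Finally, take $\delta_0$ small in terms of $A$.

\subsection{Combining the two estimates}
We claim that
\begin{equation}\label{integrated}
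\int_\R\|\bv(t)\|_A^2\,dt\lesssim A\delta^2 .
\end{equation}
Let $\theta(t)=e^{-\sigma|t|}$ with $0<\sigma\le\delta^\nu$. By \eqref{proj} and \eqref{norms},
\[
\partial_t(\theta\bv)=\Pi\M(\theta\bv)+\br_\sigma,\qquad \br_\sigma:=\theta\br+\dot\theta\bv,\qquad \|\br_\sigma\|_Y\le C_2\delta^\nu\|\theta\bv\|_A,
\]
where $C_2$ depends only on $p$ and $c_0$. Since $\bv$ is bounded in $X_0$, we have $\theta\bv\in(L^1\cap L^2)(\R;X_0)$ and $\br_\sigma\in(L^1\cap L^2)(\R;Y)$. Their Fourier transforms in time satisfy
\[
i\lambda\,\widehat{\theta\bv}(\lambda)=\Pi\M\,\widehat{\theta\bv}(\lambda)+\widehat{\br_\sigma}(\lambda),\qquad \widehat{\theta\bv}(\lambda)\in X_0,\qquad\lambda\in\R .
\]
Apply \eqref{res} for each $\lambda$ and integrate. Both norms are Hilbert norms, so Plancherel's theorem gives
\begin{equation}\label{defect}
\int_\R\theta^2\|\bv\|_Y^2\,dt\le\big(\eta+C_2^2A\delta^{2\nu}\big)\int_\R\theta^2\|\bv\|_A^2\,dt\le\frac{\mu}{2C_1}\int_\R\theta^2\|\bv\|_A^2\,dt,
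\end{equation}
provided that $C_2^2A\delta_0^{2\nu}\le\eta$. Now multiply \eqref{dI} by $\theta^2$, integrate by parts in time, and use \eqref{defect}. All the integrals are finite and $\theta^2$ has total variation $2$, so
\[
\frac\mu2\int_\R\theta^2\|\bv\|_A^2\,dt\le\int_\R\I\,\frac{d(\theta^2)}{dt}\,dt\le2\sup_{t}|\I(t)|\lesssim A\delta^2 .
\]
Letting $\sigma\to0$, we obtain \eqref{integrated} by monotone convergence.

\subsection{Decay of the perturbation}
Let $\bxi\in(C_c^\infty)^2$. The function $t\mapsto\ip{\bv(t)}{\bxi}$ is square integrable by \eqref{integrated}, and its derivative is bounded by \eqref{proj}. Hence it tends to zero. Since $\bv$ is bounded in $X$ and the embedding $X\subset Y$ is compact,
\begin{equation}\label{vto0}
\bv(t)\rightharpoonup0\ \text{ in }X,\qquad \|\bv(t)\|_Y\to0\qquad\text{as }t\to+\infty .
\end{equation}

\subsection{Convergence of the speed and end of proof}
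We use the momentum of the perturbation, as in \cite{CDM}. Identity \eqref{eq:id1} with $\varphi=1$ and estimate \eqref{Rbound} give $|\frac{d}{dt}P[\bv]|\lesssim\|\bv\|_Y^2$. By \eqref{norms} and \eqref{integrated}, $P[\bv(t)]$ has a limit as $t\to+\infty$. Conservation of momentum reads
\[
P[\bphi_0]=P[\Q_{c(t)}]+\ip{\bv(t)}{\G_{c(t)}}+P[\bv(t)],
\]
and the middle term tends to zero by \eqref{pair} and \eqref{vto0}. So $P[\Q_{c(t)}]$ converges. By \eqref{slope}, the map $c\mapsto P[\Q_c]$ is strictly increasing near $c_0$. Therefore $c(t)$ converges to some $c_+$, and $|c_+-c_0|\le C_0\delta$ by \eqref{decomp}. In particular $|c_+|<1$ for $\delta_0$ small.

Now \eqref{weak} follows from \eqref{decomp}, \eqref{param} and \eqref{vto0}. Restriction from $H^1(\R)$ to $(L^2\cap L^\infty)(I)$ is compact, which gives \eqref{AS}. The operator $(1-\varepsilon\partial_x^2)^{-1}$ is compact from $L^2(\R)$ to $H^s(I)$ for $s<2$, which gives \eqref{AS2}. Theorem \ref{MT} is proved. \qed

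\appendix

\section{Proof of the virial identities}\label{App}

For a real function $a\in H^3$ we have $2aa'''=(a^2)'''-3((a')^2)'$. Thus, for $\varphi$ as in Lemma \ref{id1},
\begin{equation}\label{ibp}
2\int\varphi\,a\,a'''=3\int\varphi'(a')^2-\int\varphi'''a^2 .
\end{equation}

\subsection{Proof of Lemma \ref{id1}}
Regard \eqref{eqv} as a linear system whose coefficients do not depend on $y$, with source $\bd b=\bd m-(0,\partial_yg)\in C(\R;X)$. If $\bv$ and $\bd b$ are smooth in $y$, integration by parts and \eqref{ibp} give
\[
\frac{d}{dt}\int\varphi v_1v_2=-\frac12\int\varphi'\big(3(\partial_yv_1)^2+v_1^2+2\dot\rho v_1v_2+v_2^2\big)+\frac12\int\varphi'''v_1^2+\ip{\bv}{\varphi\JJ\bd b}.
\]
In general, mollify $\bv$ and $\bd b$ in $y$. This preserves the linear system, and the time-integrated identity passes to the limit because $\bv,\bd b\in C(\R;X)$. Finally, $\partial_y\Gamma=g\,\partial_yv_1+Q_c'N$, so the contribution of $g$ is
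\[
-\int\varphi v_1\partial_yg=\int\varphi'v_1g+\int\varphi\,g\,\partial_yv_1=\int\varphi'(v_1g-\Gamma)-\int\varphi\,Q_c'N .
\]
This proves \eqref{eq:id1}. \qed

\subsection{Proof of Lemma \ref{id2}}
All coefficients are real, so we may assume that $\bw$ is real. Put $a=w_1$ and $b=w_2+c_0w_1$. By \eqref{form} and \eqref{ibp},
\[
-2\ip{\bL\bw'}{\psi\bw}=-2\int\psi\,a\,\LL(a')-2\int\psi\,b\,b'=\int\psi'\big(3(a')^2+b^2\big)+\int(\psi V-\psi'')'a^2 .
\]
On the other hand, expanding the square and integrating the cross term by parts,
\[
3\int\psi'(a'+\psi a)^2=3\int\psi'(a')^2+\int(\psi^3-3\psi\psi')'a^2 .
\]
Differentiating $Q'=-\psi Q$ twice gives $Q'''=-(\psi''-3\psi\psi'+\psi^3)Q$, while $\LL Q'=0$ gives $Q'''=-\psi VQ$. Hence $\psi V-\psi''=\psi^3-3\psi\psi'$, and \eqref{eq:id2} follows. \qed

\end{document}
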